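\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title{Rigid adjoint currents on compact complex manifolds}
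\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an effective log canonical divisor of Iitaka dimension zero on an arbitrary compact complex manifold defines a rigid current, provided that its support is projective. The manifold need not be K\"ahler, and the divisor has to be adjoint only near its support. In every dimension at least four, we show that the statement fails without a condition on the support, even for a single component of a canonical divisor.
\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

A closed positive $(1,1)$-current on a compact complex manifold is \emph{rigid} if no other closed positive current has the same Bott--Chern class. Lazi\'c and Xie \cite{LX24} raised the problem of showing that an effective log canonical divisor of Iitaka dimension zero defines such a current. For projective klt pairs of dimension $n$, and assuming that good models exist in dimension $n-1$, they proved that each component of this divisor is rigid on a sufficiently high resolution. For log canonical pairs they also assumed the Nonvanishing conjecture in dimension $n$; see \cite[Theorems 1.1 and 1.2]{LX24}.

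Recent preprints have established the existence of good models for projective pairs \cite{Ope26a,HJL26} and for compact K\"ahler pairs \cite{Ope26c,HL26}. A good model contracts the divisor in question, so the whole divisor is rigid in these two settings, as in \cite[Lemma 3.9]{LX24}.

The problem makes sense on every compact complex manifold, and this is the setting of the present paper. Here there is no general Minimal Model Program (MMP), and both finite generation and abundance fail \cite{Wil81,Mag12}. Our main result says that projectivity is needed only for the \emph{support of the divisor}.

\begin{thm}\label{thm:main1}
Let $X$ be a compact complex manifold and let $D\geq0$ be an $\R$-divisor on $X$ whose support is projective. Assume that there is a log smooth log canonical pair $(U,\Delta)$ on an open neighbourhood $U$ of $\Supp D$ such that $K_U+\Delta\sim_\R D|_U$.

If $\kappa(X,D)=0$, then every plurisubharmonic function on $X\setminus\Supp D$ is constant, and $D$ defines a rigid current.
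\end{thm}

We do not assume that $U$ is K\"ahler, or that a polarisation of $\Supp D$ extends to $U$. On a surface the condition on the support is automatic. For projective pairs we recover the full form of the theorems of Lazi\'c and Xie.

\begin{cor}\label{cor:projective}
Let $(X,\Delta)$ be a projective log canonical pair such that $K_X+\Delta\sim_\R D\geq0$ and $\kappa(X,D)=0$. Then $\pi^*D$ defines a rigid current for every desingularisation $\pi$ of $X$.
\end{cor}

If $\dim X=n$, our proofs use good models only for \emph{projective} pairs of dimension \emph{at most $n-1$}. In particular, for $n\leq4$ they do not depend on the recent preprints above.

Theorem \ref{thm:main1} follows from a structure theorem valid in every Iitaka dimension.

\begin{thm}\label{thm:main2}
Let $X$ and $D$ be as in the first paragraph of Theorem \ref{thm:main1}. Then there exist a bimeromorphic map $X\dashrightarrow X'$ to a normal compact variety, a morphism $h\colon X'\to Z$ with connected fibres onto a normal projective variety of dimension $\kappa(X,D)$, and an affine open subset $Z^\circ\subseteq Z$, such that $X\setminus\Supp D$ is mapped isomorphically onto the complement in $h^{-1}(Z^\circ)$ of an analytic set of codimension at least $2$.

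In particular, the ring of meromorphic functions on $X$ with poles in $\Supp D$ is finitely generated, and every plurisubharmonic function on $X\setminus\Supp D$ is constant along the fibres of $h$.
\end{thm}

One would like to remove the hypothesis on the support altogether. This is impossible, even for the componentwise statement of \cite{LX24}.

\begin{thm}\label{thm:main3}
For each $n\geq4$ there exist a compact complex manifold $X$ of dimension $n$ with $\kappa(X,K_X)=0$ and a divisor $D\in|K_X|$ with smooth support, such that one of the components of $D$ is not rigid.
\end{thm}

We do not know whether the hypothesis on the support can be removed in dimension $3$, or whether it suffices that the support is K\"ahler.

\medskip

The proof of Theorem \ref{thm:main2} has two parts. In Section \ref{sec:extension} we show that a suitable adjoint divisor is semiample once it is semiample on its own support. The closest earlier result is \cite{Ope26b}, which obtains positive Iitaka dimension from this hypothesis for projective dlt pairs. The idea of lifting sections through infinitesimal neighbourhoods of the support goes back to Miyaoka and Kawamata \cite{Miy88,Kaw92}. We kill the obstructions by taking a fractional power of the section, in the spirit of Levine \cite{Lev83}. The Hodge theory is that behind the injectivity theorems of Esnault--Viehweg, Ambro and Fujino, see \cite[Chapter 5]{Fuj17}. It is applied only over the support, which is why $X$ can be arbitrary.

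In Section \ref{sec:mmp} we run an MMP with scaling of a class which is defined only on the support. Contractions are extended from the support by Fujiki's theorem, as was done for K\"ahler fourfolds in \cite{DHP24}. The use of $\Q$-linearly independent scaling coefficients is borrowed from \cite{Kol21}, and termination is a version of Shokurov's special termination \cite{Fuj07}.

\section{Preliminaries}\label{sec:prelim}

A variety is a reduced and irreducible complex space, and compact manifolds are connected. A projective space in the sense of Theorem \ref{thm:main1} is any compact complex space with an ample line bundle; it may be reducible, disconnected or empty. We abbreviate ``plurisubharmonic'' to \emph{psh}.

\subsection{Divisors and pairs}\label{subsec:pairs}

On a complex space $U$, the relation $\sim_\R$ means equality in $\Pic(U)\otimes\R$. For an $\R$-divisor $D\geq0$ on a normal compact variety $X$, the Iitaka dimension $\kappa(X,D)$ is the transcendence degree of the ring of meromorphic functions with poles in $\Supp D$.

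For singularities of pairs we follow \cite{KM98}, and \cite{Fuj22} in the analytic category. However, $a(\Gamma,U,B)$ denotes the \emph{log} discrepancy of a divisor $\Gamma$ over a pair $(U,B)$.

Let $(U,B)$ be dlt. Every log canonical centre $V$ is normal, and adjunction gives a dlt pair $(V,B_V)$ with $K_V+B_V=(K_U+B)|_V$. The divisor $\lfloor B_V\rfloor$ is the union of the log canonical centres strictly contained in $V$. The coefficients of $B_V$ lie in a set which satisfies the descending chain condition and depends only on the coefficients of $B$. If $S\leq\lfloor B\rfloor$ is reduced, and $S$ and $B$ are $\Q$-Cartier, then adjunction gives a semi log canonical (slc) pair $(S,B_S)$. For these facts see \cite{Fuj07} and \cite[Chapter 4]{Kol13}; they rest on resolution of singularities and relative vanishing, and hold equally for complex spaces.

\subsection{Good models}

The following is \cite[Theorem 11.1]{Ope26a}; another proof is in \cite[Theorem 1.1]{HJL26}. It is classical in dimension at most $3$.

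\begin{thm}\label{thm:good}
Every projective log canonical pair $(V,B)$ with rational boundary and with $K_V+B$ pseudoeffective has a good model.
\end{thm}

For a pseudoeffective class $L$ on a normal projective variety $V$ and a prime divisor $\Gamma$ over $V$, let $\sigma_\Gamma(L)$ be Nakayama's asymptotic multiplicity, computed on a resolution. Let $p\colon W\to V$ and $q\colon W\to V'$ be resolutions, and assume that $p^*L\equiv q^*L'+F$ with $L'$ nef and $F\geq0$ exceptional over $V'$. Then by \cite[Lemma III.5.14]{Nak04},
\begin{equation}\label{eq:sigma}
\sigma_\Gamma(L)=\mult_\Gamma F.
\end{equation}

We use Theorem \ref{thm:good} only through the following corollary.

\begin{cor}\label{cor:good}
Consider projective pairs with rational boundaries.
\begin{enumerate}[\normalfont (a)]
\item If $(S,B_S)$ is slc and $K_S+B_S$ is nef, then $K_S+B_S$ is semiample.
\item Let $(V,B)$ be log canonical and let $A$ be an ample $\R$-divisor. Then the pseudoeffective part of the cone spanned by $K_V+B$ and $A$ is a union of finitely many closed convex cones, on each of which all the functions $\sigma_\Gamma$ are linear.
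\end{enumerate}
\end{cor}

\begin{proof}
For (a), semiampleness holds on the normalisation by Theorem \ref{thm:good}, and it descends to $S$ by the gluing theorem of \cite{FG14}.

For (b), we may assume that $(V,B+A)$ is log canonical and that $K_V+B+A$ is ample. Either $(V,B)$ has a minimal model or $K_V+B$ is not pseudoeffective. In both cases some $(K_V+B)$-MMP with scaling of $A$ terminates by \cite[Theorem 1.7]{HH20}. Its scaling numbers give the subdivision, and linearity follows from \eqref{eq:sigma}.
\end{proof}

\subsection{Reducible projective schemes}\label{subsec:reducible}

We need two theorems of Ambro and Fujino, see \cite{Fuj14} and \cite[Chapters 5 and 6]{Fuj17}.

\emph{Vanishing.} Let $(\Sigma,\Theta)$ be a projective simple normal crossings pair, where the coefficients of $\Theta$ lie in $[0,1]$. Let $\mu\colon\Sigma\to S$ and $\varphi\colon S\to S^\flat$ be morphisms of projective schemes. If $F$ is Cartier and $F-(K_\Sigma+\Theta)$ is $\Q$-linearly equivalent to the pullback of a $\varphi$-ample class, then $R^1\varphi_*(\mu_*\OO_\Sigma(F))=0$.

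\emph{Basepoint freeness.} Let $(S,B_S)$ be a projective slc pair and let $N\in\Pic(S)\otimes\R$ be nef, with $cN-(K_S+B_S)$ ample for some $c>0$. Then $N$ is the pullback of an ample class by a morphism $\varphi\colon S\to S^\flat$ of projective schemes with $\varphi_*\OO_S=\OO_{S^\flat}$. Every class in $\Pic(S)\otimes\Q$ which is numerically trivial over $S^\flat$ is a pullback from $S^\flat$.

\subsection{Analytic contractions}

For projective bimeromorphic morphisms of complex spaces we use the Negativity lemma, the relative Kawamata--Viehweg vanishing and basepoint free theorems, and local finite generation of relative klt adjoint algebras; see \cite{Fuj22}, in particular Theorem 1.18 there. We also use \cite[Theorem 2]{Fjk75}:

\begin{thm}[Fujiki]\label{thm:fujiki}
Let $G$ be an effective Cartier divisor on a complex space $X$, and let $\varphi\colon G\to G^\flat$ be a proper surjective morphism of complex spaces. Assume that $\OO_G(-G)$ is $\varphi$-ample and that $R^1\varphi_*\OO_G(-jG)=0$ for all $j>0$. Then $\varphi$ extends to a proper surjective morphism from $X$ to a complex space containing $G^\flat$, which maps $X\setminus G$ isomorphically onto the complement of $G^\flat$.
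\end{thm}

\section{Adjoint triples}\label{sec:triples}

The following class of objects will be preserved by our MMP.

\begin{dfn}
An \emph{adjoint triple} $(X,B,D)$ consists of a normal compact variety $X$, a $\Q$-Cartier $\Q$-divisor $D\geq0$ with projective support $S$, and a $\Q$-divisor $B$ on an open neighbourhood $U$ of $S$, such that:
\begin{enumerate}[\normalfont (i)]
\item $(U,B)$ is dlt and $S\leq\lfloor B\rfloor$,
\item $B=\sum b_jP_j$ is a finite sum, where the $P_j$ are reduced $\Q$-Cartier divisors without common components, among which are the components of $S$,
\item for some $r>0$ there is a meromorphic $r$-canonical form $\theta$ on $U$ with $\ddiv\theta=r(D-B)$.
\end{enumerate}
\end{dfn}

Condition (iii) says that $K_U+B\sim_\Q D|_U$. We shrink $U$ and replace $\theta$ by a power whenever convenient.

Fix an adjoint triple and a projective log resolution $\mu\colon W\to U$ of $(U,B)$. Set $D_W:=\mu^*D$ and define $B_W$ by $\ddiv\mu^*\theta=r(D_W-B_W)$, so that $K_W+B_W=\mu^*(K_U+B)$. The coefficients of $B_W$ are at most $1$, and they are smaller than $1$ for components not contained in $\Supp\mu^*B$. The support of $D_W$ is projective. For $t\in\Q$ set
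$$\cA_t:=\OO_X(\lfloor tD\rfloor),\qquad F_t:=\lceil tD_W-B_W+\varepsilon\mu^*B\rceil\quad(0<\varepsilon\ll1).$$
A subscript $t^-$ stands for $t-\delta$ with $0<\delta\ll1$. Set
$$\cG_t:=\cA_t/\cA_{t^-},\qquad \Sigma_t:=F_t-F_{t^-}.$$
Each $\cG_t$ is an $\OO_S$-module, and it vanishes outside a discrete set of values of $t$.

\begin{lem}\label{lem:graded}
With notation as above:
\begin{enumerate}[\normalfont (a)]
\item $\Sigma_t$ is a reduced divisor contained in $\Supp D_W$, and
\begin{equation}\label{eq:Ft}
F_t=tD_W-B_W+\Sigma_t+\Theta_t\sim_\Q K_W+\Sigma_t+\Theta_t+(t-1)D_W,
\end{equation}
where $\Theta_t$ has coefficients in $[0,1]$ and has no common components with $\Sigma_t$; moreover $\Supp D_W\subseteq\Supp(\Sigma_t+\Theta_t)$,
\item $F_t\geq\lfloor tD_W\rfloor$ and $\mu_*\OO_W(F_t)=\cA_t|_U$,
\item $\cG_t=\mu_*\OO_{\Sigma_t}(F_t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be the coefficient of a prime divisor $\Gamma$ in $tD_W-B_W$. Its coefficient in $F_t$ is $\lfloor x\rfloor+1$ if $\Gamma\subseteq\Supp\mu^*B$, and $\lceil x\rceil$ otherwise. Thus $\Sigma_t$ is the sum of those components of $D_W$ for which $x\in\Z$, and (a) follows.

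The same description gives $F_t\geq\lfloor tD_W\rfloor$ and, as $S\leq\lfloor B\rfloor$, the equality of divisors $\mu_*F_t=\lfloor tD\rfloor$. Since $\mu_*\OO_W(\lfloor tD_W\rfloor)=\cA_t|_U$, this proves (b).

Finally, $tD_W-B_W+\varepsilon\mu^*B-K_W$ is numerically trivial over $U$. Hence $R^1\mu_*\OO_W(F_t)=0$ for all $t$ by Kawamata--Viehweg vanishing. Applying this to $t^-$, we get (c) from (b).
\end{proof}

\section{Extension from the support}\label{sec:extension}

We begin with the Hodge theoretic input. Let $\Sigma$ be a projective simple normal crossings divisor in a complex manifold $W$. Let $\Lambda=\sum\lambda_j\Lambda_j$, where $\lambda_j\in(0,1]\cap\Q$ and the $\Lambda_j$ are Cartier divisors on $\Sigma$. We assume that near each point there are coordinates in which $\Sigma=\{z_1\cdots z_s=0\}$, and in which the $\Lambda_j$ through that point are cut out by distinct coordinates $z_i$ with $i>s$. Set $\Sigma^\circ:=\Sigma\setminus\Supp\Lambda$.

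Let $\cM$ be a line bundle on $\Sigma$ and let $\tau$ be a section of $\cM^{r}$ with divisor $r\Lambda$, where $r\geq2$. The local $r$-th roots of $\tau$ span a rank one local system $\LL$ on $\Sigma^\circ$, and $\cM|_{\Sigma^\circ}=\OO_{\Sigma^\circ}\otimes_\C\LL$. For $k\geq1$ write $\omega_{k\Sigma}:=\omega_W(k\Sigma)/\omega_W$, so that $\omega_\Sigma\subseteq\omega_{k\Sigma}$.

\begin{lem}\label{lem:injectivity}
For every $k\geq1$ the natural map
$$H^1(\Sigma,\omega_\Sigma\otimes\cM)\to H^1(\Sigma^\circ,\omega_{k\Sigma}\otimes_\C\LL)$$
is injective.
\end{lem}

\begin{proof}
\emph{Step 1.}
We first show that for each $p$ the map
\begin{equation}\label{eq:surjective}
H^p_c(\Sigma^\circ,\LL^\vee)\to H^p(\Sigma,\cM^{-1})
\end{equation}
induced by $\LL^\vee\subseteq\cM^{-1}|_{\Sigma^\circ}$ is surjective. Consider the cyclic cover
$$Y:=\Spec_\Sigma\bigoplus_{i=0}^{r-1}\cM^{-i}\Big(\sum_j\lfloor i\lambda_j\rfloor\Lambda_j\Big)$$
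defined by $\tau$, and let $Y'\subseteq Y$ be the reduced preimage of $\Supp\Lambda$. Locally, $Y$ and $Y'$ are unions of orbit closures in a toric variety, hence unions of log canonical centres. They are therefore Du Bois by \cite[Theorem 1.4]{KK10}. As they are also projective, the map
$$H^p_c(Y\setminus Y',\C)\to H^p(Y,\mathcal I_{Y'})$$
is surjective, see \cite[Section 6.1]{Kol13}. It is equivariant for the covering group.

The summand of $\OO_Y$ with $i=1$ is $\cM^{-1}(\lfloor\Lambda\rfloor)$. A local generator, viewed as a function on $Y$, vanishes exactly over those $\Lambda_j$ for which $\lambda_j<1$. So the corresponding eigensheaf of $\mathcal I_{Y'}$ is $\cM^{-1}$. That of the constant sheaf on $Y\setminus Y'$ is $\LL^\vee$. Taking eigenspaces shows that \eqref{eq:surjective} is surjective.

\medskip

\emph{Step 2.}
Set $d:=\dim\Sigma$, let $\xi$ be in the kernel of the map in the lemma, and let $\gamma\in H^{d-1}_c(\Sigma^\circ,\LL^\vee)$. For every sheaf $\mathcal F$ of $\C$-vector spaces on $\Sigma$, the cup product with $\gamma$ gives a map
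$$H^1(\Sigma^\circ,\mathcal F\otimes_\C\LL)\to H^d_c(\Sigma^\circ,\mathcal F)\to H^d(\Sigma,\mathcal F)$$
which is functorial in $\mathcal F$. Hence $\xi\cup\gamma$ lies in the kernel of $H^d(\omega_\Sigma)\to H^d(\omega_{k\Sigma})$. This map is injective, since it is Serre dual to the surjection $H^0(\OO_{k\Sigma})\to H^0(\OO_\Sigma)$. Thus $\xi\cup\gamma=0$. By Step 1, $\xi$ pairs to zero with all of $H^{d-1}(\Sigma,\cM^{-1})$, so $\xi=0$ by Serre duality.
\end{proof}

The next result is the key point of the paper.

\begin{prop}\label{pro:lifting}
Let $(X,B,D)$ be an adjoint triple. Let $m\geq2$ be an integer such that $mD$ is Cartier and $\cG_m=\OO_S(mD)$ is globally generated. Then the map
$$H^0(X,\cA_m/\cA_1)\to H^0\big(S,\OO_S(mD)\big)$$
is surjective.
\end{prop}

\begin{proof}
\emph{Step 1.}
It suffices to lift a general section $s$ of $\OO_S(mD)$. By Bertini's theorem, the zero divisor of $\mu^*s$ is transversal to every stratum of $\Supp\mu^*B\cup\Exc(\mu)$ contained in $\Supp D_W$. By descending induction on the jumps of the filtration, it is enough to show the following: if $1<t<m$, then every lift of $s$ to $\cA_m/\cA_t$ lifts further to $\cA_m/\cA_{t^-}$.

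Fix $t$, and write $F$, $\Sigma$, $\Theta$ for $F_t$, $\Sigma_t$, $\Theta_t$. Represent the given lift by meromorphic functions $f_\alpha\in\cA_m(U_\alpha)$, where the open sets $U_\alpha\subseteq U$ cover $S$. The differences $f_\alpha-f_\beta$ are sections of $\cA_t$, and their class in $H^1(S,\cG_t)$ is the obstruction to lifting. By Lemma \ref{lem:graded}(c) and the Leray spectral sequence, this group injects into $H^1(\Sigma,\OO_\Sigma(F))$. Let $\xi$ be the image of the obstruction. We have to show that $\xi=0$. From now on we regard $f_\alpha$ and $\theta$ as objects on $W$.

\medskip

\emph{Step 2.}
In this step we put ourselves in the situation of Lemma \ref{lem:injectivity}. Set
$$b:=\frac{t-1}{m}\in(0,1),\qquad \mathcal N:=\omega_W^{-1}(F-\Sigma),\qquad\cM:=\mathcal N|_\Sigma,$$
so that $\OO_\Sigma(F)=\omega_\Sigma\otimes\cM$. We may assume that $rb\in\Z$. The effective divisor $R_\alpha:=\ddiv f_\alpha+mD_W$ cuts out on $\Sigma$ the zero divisor $R$ of $\mu^*s$. By \eqref{eq:Ft}, the divisor of $\tau_\alpha:=f_\alpha^{rb}\theta^{-1}$ as a section of $\mathcal N^r$ is
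$$rb(R_\alpha-mD_W)-r(D_W-B_W)+r(F-\Sigma)=r(bR_\alpha+\Theta).$$
The restriction of $\tau_\alpha$ to $\Sigma$ depends only on $s$. These restrictions therefore glue to a section $\tau$ of $\cM^r$ with divisor $r\Lambda$, where $\Lambda:=bR+\Theta|_\Sigma$. Let $\Sigma^\circ$ and $\LL$ be as in Lemma \ref{lem:injectivity}.

\medskip

\emph{Step 3.}
We work with germs along $\Sigma^\circ$. A local $r$-th root $e$ of $\tau$ extends uniquely to a local $r$-th root $e_\alpha$ of $\tau_\alpha$, and $e_\alpha$ generates $\mathcal N$. The section
$$\eta_\alpha:=e_\alpha^{-1}\otimes e\quad\text{of}\quad\omega_W(\Sigma-F)\otimes_\C\LL$$
does not depend on $e$, so it is defined along all of $\Sigma^\circ\cap\mu^{-1}(U_\alpha)$. For each $\alpha$, multiplication by $\eta_\alpha$ induces the natural identification of $\OO_\Sigma(F)$ with $\omega_\Sigma\otimes_\C\LL$ on $\Sigma^\circ$. In particular, $(f_\alpha-f_\beta)\eta_\beta$ is a section of $\omega_W(\Sigma)\otimes_\C\LL$, and these sections represent $\xi|_{\Sigma^\circ}$.

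Write $f_\alpha=(1+x)f_\beta$. Along $\Sigma^\circ$ the function $x$ is holomorphic and vanishes on $\Sigma$. Defining powers of $1+x$ by the binomial series, we have $\eta_\alpha=(1+x)^{-b}\eta_\beta$. Set
$$\Psi_\alpha:=\frac{1}{1-b}f_\alpha\eta_\alpha.$$
By Lemma \ref{lem:graded}, the divisor $F$ is effective, and the only components of $D_W$ which meet $\Sigma^\circ$ are those of $\Sigma$. Hence all $\Psi_\alpha$ are sections of $\omega_W(k\Sigma)\otimes_\C\LL$ for some fixed $k$. We compute
$$\Psi_\alpha-\Psi_\beta=\frac{(1+x)^{1-b}-1}{1-b}\,f_\beta\eta_\beta=(1+xg)(f_\alpha-f_\beta)\eta_\beta,$$
where $g$ is holomorphic. Since $x$ vanishes on $\Sigma$, the right-hand side equals $(f_\alpha-f_\beta)\eta_\beta$ modulo $\omega_W\otimes_\C\LL$. Thus $\xi$ maps to zero in $H^1(\Sigma^\circ,\omega_{k\Sigma}\otimes_\C\LL)$, and $\xi=0$ by Lemma \ref{lem:injectivity}.
\end{proof}

Compactness of $X$ now produces global sections.

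\begin{thm}\label{thm:semiample}
Let $(X,B,D)$ be an adjoint triple. If $D|_S$ is semiample, then $D$ is semiample.
\end{thm}

\begin{proof}
The images of the connecting maps $H^0(X,\cA_m/\cA_1)\to H^1(X,\cA_1)$ increase with $m$. The target is finite dimensional, so they are constant for $m\geq m_0$, where $m_0\geq1$. Take $m>m_0$ as in Proposition \ref{pro:lifting}.

A section $s$ of $\OO_S(mD)$ lifts to $H^0(X,\cA_m/\cA_1)$. Subtract from this lift an element of $H^0(X,\cA_{m_0}/\cA_1)$ with the same image in $H^1(X,\cA_1)$. The difference comes from a section of $\OO_X(mD)$, and this section restricts to $s$. Hence $|mD|$ has no base points on $S$. It has none outside $S$, since $D$ is effective.
\end{proof}

\section{Minimal models near a projective divisor}\label{sec:mmp}

We first extend contractions from the support to the whole space.

\begin{lem}\label{lem:contraction}
Let $(X,B,D)$ be an adjoint triple. Let $\varphi\colon S\to S^\flat$ be a morphism of projective schemes such that $\varphi_*\OO_S=\OO_{S^\flat}$ and $-D|_S$ is $\varphi$-ample. Then $\varphi$ extends to a bimeromorphic morphism $\psi\colon X\to X^\flat$ onto a normal compact variety containing $S^\flat$, which maps $X\setminus S$ isomorphically onto $X^\flat\setminus S^\flat$. The divisor $-D$ is $\psi$-ample.
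\end{lem}

\begin{proof}
By Lemma \ref{lem:graded} and the vanishing theorem in \S\ref{subsec:reducible}, we have $R^1\varphi_*\cG_t=0$ for $t<1$. Therefore
\begin{equation}\label{eq:vanishing}
R^1\varphi_*(\cA_t/\cA_{t'})=0\quad\text{for }t'<t<1.
\end{equation}
Let $G$ be a positive Cartier multiple of $D$. By \eqref{eq:vanishing}, the map $\varphi_*\OO_G\to\OO_{S^\flat}$ is surjective, and $R^1\varphi_*\OO_G(-jG)=0$ for all $j>0$.

We claim that $G^\flat:=(S^\flat,\varphi_*\OO_G)$ is a complex space. Embed a small open subset of $S^\flat$ as a closed subspace of a domain $\Omega\subseteq\C^\ell$, and lift the coordinates to sections of $\varphi_*\OO_G$. The lifts define a holomorphic map from an open subset of $G$ to $\Omega$. Its underlying continuous map is $\varphi$, so it is proper with connected fibres. Thus $\varphi_*\OO_G$ is a coherent $\OO_\Omega$-algebra, and its analytic spectrum is the corresponding open subset of $G^\flat$. This proves the claim.

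Apply Theorem \ref{thm:fujiki} to $G\to G^\flat$, and let $\psi\colon X\to X^\flat$ be the Stein factorisation of the resulting morphism. Then $X^\flat$ is normal. The positive dimensional fibres of $\psi$ are those of $\varphi$, so $-D$ is $\psi$-ample. Finally, $\varphi$ factors through the finite morphism $\psi(S)\to S^\flat$, which is an isomorphism since $\varphi_*\OO_S=\OO_{S^\flat}$.
\end{proof}

The next lemma treats divisorial contractions and flips at the same time.

\begin{lem}\label{lem:step}
In the setting of Lemma \ref{lem:contraction}, assume that there are $c_j\in\Q$ such that $P_j-c_jD$ has degree zero on every curve contracted by $\varphi$. Then there is a small projective bimeromorphic morphism $\psi^+\colon X^+\to X^\flat$ with the following properties, where the superscript $+$ denotes pushforward to $X^+$.
\begin{enumerate}[\normalfont (a)]
\item $(X^+,B^+,D^+)$ is an adjoint triple, and $D^+$ is $\psi^+$-ample.
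\item There are $\Q$-Cartier divisors $G_j$ near $S^\flat$ such that $P_j-c_jD=\psi^*G_j$ and $P_j^+-c_jD^+=(\psi^+)^*G_j$.
\item On a common resolution $(p,q)$ of $X$ and $X^+$ we have
$$p^*D=q^*D^++E,\qquad E\geq0,\qquad \Supp E=p^{-1}(\Exc(\psi)),$$
and the log discrepancy of each divisor $\Gamma$ over $U$ increases by $\mult_\Gamma E$.
\end{enumerate}
\end{lem}

\begin{proof}
For small rational $\varepsilon>0$ the pair $(U,(1-\varepsilon)B)$ is klt, and $-(K_U+(1-\varepsilon)B)$ is $\psi$-ample. By the relative basepoint free theorem, $P_j-c_jD=\psi^*G_j$ for $\Q$-Cartier divisors $G_j$. Hence, locally over $X^\flat$, the divisor $K_U+(1-\varepsilon)B$ is $\Q$-linearly equivalent to a positive multiple of $D$. Therefore, for $k$ sufficiently divisible the algebra
$$\bigoplus_{i\geq0}\psi_*\OO_X(ikD)=\bigoplus_{i\geq0}\OO_{X^\flat}(ik\psi_*D)$$
is locally finitely generated; the equality follows from the Negativity lemma. Let $X^+$ be its relative Proj. As in \cite[Lemma 6.2]{KM98}, $X^+$ is normal, $\psi^+$ is small, and $D^+$ is $\Q$-Cartier and $\psi^+$-ample. Pushing forward gives (b), so each $P_j^+$ is $\Q$-Cartier.

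The divisor $E:=p^*D-q^*D^+$ is exceptional over $X^\flat$, and $-E$ is nef over $X^\flat$. By the Negativity lemma \cite[Lemma 3.39]{KM98}, $E$ is effective and its support is a union of fibres. It is zero where $\psi$ is an isomorphism, and it has negative degree on some curve in every other fibre. This determines $\Supp E$. On $X^+$ the form $\theta$ has divisor $r(D^+-B^+)$, so $E$ is also the difference of the pullbacks of the two log canonical divisors. This proves (c).

By (c), the new pair is log canonical, and it is isomorphic to the old one near a general point of each of its log canonical centres. So it is dlt. The support of $D^+$ is projective, since it is projective over $S^\flat$. This completes the proof of (a).
\end{proof}

\begin{thm}\label{thm:mmp}
Starting from any adjoint triple, finitely many steps as in Lemma \ref{lem:step} lead to an adjoint triple $(X',B',D')$ such that $D'$ is zero or is nef on its support.
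\end{thm}

\begin{proof}
\emph{Step 1.}
In this step we construct the sequence. For an adjoint triple $(X,B,D)$ set $L:=D|_S$. Then $L\sim_\Q K_S+B_S$, where $(S,B_S)$ is slc. Fix small real numbers $\varepsilon_j$ which, together with $1$, are linearly independent over $\Q$. At each stage we will have a class $A\in\Pic(S)\otimes\Q$ and a number $t_0>0$ such that
\begin{equation}\label{eq:ample}
L+t_0H\text{ is ample, where }H:=A+\sum\varepsilon_jP_j|_S.
\end{equation}
At the start, we take $A$ ample and $t_0$ large.

Assume that $L$ is not nef. Let $\lambda\in(0,t_0)$ be the smallest positive number for which $N:=L+\lambda H$ is nef. Then $N$ is not ample, and
$$N=\Big(1-\frac{\lambda}{t_0}\Big)L+\frac{\lambda}{t_0}(L+t_0H).$$
By \S\ref{subsec:reducible} there is a morphism $\varphi\colon S\to S^\flat$ with $\varphi_*\OO_S=\OO_{S^\flat}$ such that $N=\varphi^*N^\flat$ with $N^\flat$ ample. It contracts some curve, and $-L$ is $\varphi$-ample. Every contracted curve $C$ satisfies
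$$\frac{A\cdot C}{L\cdot C}+\sum\varepsilon_j\frac{P_j\cdot C}{L\cdot C}=-\frac1\lambda.$$
By linear independence, the rational numbers $c:=(A\cdot C)/(L\cdot C)$ and $c_j:=(P_j\cdot C)/(L\cdot C)$ do not depend on $C$. Thus Lemmas \ref{lem:contraction} and \ref{lem:step} apply. Let $\varphi^+\colon S^+\to S^\flat$ be the morphism induced on $S^+:=\Supp D^+$.

Write $A-cL=\varphi^*A^\flat$, and set
$$A^+:=cL^++(\varphi^+)^*A^\flat,\qquad H^+:=A^++\sum\varepsilon_jP_j^+|_{S^+}.$$
By Lemma \ref{lem:step}(b) we have $N^\flat=\lambda(A^\flat+\sum\varepsilon_jG_j|_{S^\flat})$, and
\begin{equation}\label{eq:crepant}
L+\lambda H=\varphi^*N^\flat,\qquad L^++\lambda H^+=(\varphi^+)^*N^\flat.
\end{equation}
Since $L^+$ is $\varphi^+$-ample, the class $L^++tH^+$ is ample for $t$ slightly smaller than $\lambda$. So \eqref{eq:ample} holds on $S^+$, and we can continue.

\medskip

\emph{Step 2.}
Suppose that the process is infinite. We obtain triples $(X_i,B_i,D_i)$, contractions $\psi_i$, and numbers $t_0>\lambda_0>\lambda_1>\dots>0$ such that
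\begin{equation}\label{eq:nef}
L_i+tH_i\text{ is nef for }t\in[\lambda_i,\lambda_{i-1}].
\end{equation}
In what follows we repeatedly discard finitely many initial steps and renumber.

By Lemma \ref{lem:step}(c), the number of log canonical centres contained in $S_i$ does not increase, and it drops if one of them lies in $\Exc(\psi_i)$. We may assume that this never happens. Then each log canonical centre $V_0\subseteq S_0$ has birational transforms $V_i\subseteq S_i$. Since $\emptyset\neq\Exc(\psi_i)\subseteq S_i$, we can choose $V_0$ such that $V_i$ meets $\Exc(\psi_i)$ for infinitely many $i$. Take such a $V_0$ of minimal dimension. We may then assume that $\lfloor B_{V_i}\rfloor$ is disjoint from $\Exc(\psi_i)$ for all $i$.

Restrict the divisor $E$ of Lemma \ref{lem:step}(c) to a common resolution of $V_i$ and $V_{i+1}$. This gives a divisor $E_i\geq0$ whose support is the preimage of $V_i\cap\Exc(\psi_i)$. In particular, $E_i\neq0$ for infinitely many $i$. We suppress pullbacks to higher models of $V_0$ from the notation, and write $a_i(\Gamma):=a(\Gamma,V_i,B_{V_i})$. Adjunction and \eqref{eq:crepant} give
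\begin{gather}
a_{i+1}(\Gamma)=a_i(\Gamma)+\mult_\Gamma E_i,\label{eq:discrepancy}\\
(L_i+tH_i)|_{V_i}\equiv(L_{i+1}+tH_{i+1})|_{V_{i+1}}+(1-t/\lambda_i)E_i.\label{eq:difference}
\end{gather}

\medskip

\emph{Step 3.}
We show that, after discarding finitely many steps, each prime divisor $\Gamma$ on each $V_i$ satisfies $a_i(\Gamma)=a_0(\Gamma)$.

Since $B_{V_i}\geq0$, such a divisor has $a_0(\Gamma)\leq a_i(\Gamma)\leq1$. Suppose that the first inequality is strict. Then $a_0(\Gamma)<1$, and the centre of $\Gamma$ is not contained in $\lfloor B_{V_0}\rfloor$, because all the maps are isomorphisms near that set. The pair $(V_0,B_{V_0})$ is klt outside $\lfloor B_{V_0}\rfloor$, so only finitely many divisors over $V_0$ have these two properties \cite[Proposition 2.36]{KM98}.

Consider one of them, $\Gamma$. If it appears on only finitely many $V_i$, we discard those steps. Otherwise its coefficients $1-a_i(\Gamma)$ on the $V_i$ where it appears form a non-increasing sequence in a set with the descending chain condition. Hence the monotone sequence $a_i(\Gamma)$ is eventually constant. The claim follows.

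\medskip

\emph{Step 4.}
By Step 3 and \eqref{eq:discrepancy}, the divisors $E_0,\dots,E_{i-1}$ are exceptional over $V_i$. Therefore \eqref{eq:sigma}, \eqref{eq:nef} and \eqref{eq:difference} give, for every divisor $\Gamma$ over $V_0$,
$$\sigma_\Gamma\big((L_0+tH_0)|_{V_0}\big)=\sum_{k<i}\Big(1-\frac{t}{\lambda_k}\Big)\mult_\Gamma E_k\qquad\text{for }t\in[\lambda_i,\lambda_{i-1}].$$
If $i\geq1$ and $\Gamma$ is a component of $E_i$, this function of $t$ is not affine near $\lambda_i$. So there are infinitely many values of $t$ near which one of these functions fails to be affine.

On the other hand, for $0\leq t\leq t_0$ the class $(L_0+tH_0)|_{V_0}$ lies in the cone spanned by $K_{V_0}+B_{V_0}$ and the ample class $(L_0+t_0H_0)|_{V_0}$. This contradicts Corollary \ref{cor:good}(b), applied to the projective pair $(V_0,B_{V_0})$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
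\emph{Step 1.}
We first pass to an adjoint triple. After shrinking $U$, the divisor $\Delta$ has finitely many components. Let $g\colon Y\to X$ be a composition of blowups with smooth centres over $\Supp D$, such that the preimage of $\Supp(D+\Delta)$ has simple normal crossings. Then $S:=g^{-1}(\Supp D)$ is projective, and $Y\setminus S=X\setminus\Supp D$.

Let $B$ be the sum of $S$ and of the strict transform of the part of $\Delta$ not contained in $\Supp D$. Since $(U,\Delta)$ is log canonical, on $g^{-1}(U)$ we have
$$K_Y+B\sim_\R D_Y:=g^*D+E,$$
where $E\geq0$ is supported on $S$. Thus $\Supp D_Y=S$. This relation is a system of linear equations over $\Q$ for the coefficients of $B$ and $D_Y$. We may therefore perturb the irrational coefficients to rational ones while preserving the relation and the supports. Then $(Y,B,D_Y)$ is an adjoint triple.

\medskip

\emph{Step 2.}
Let $(X',B',D')$ be the triple given by Theorem \ref{thm:mmp}, and set $S':=\Supp D'$. Each step is an isomorphism on the complement of the support and extracts no divisors. Hence $X\setminus\Supp D$ is identified with the complement in $X'\setminus S'$ of an analytic set of codimension at least $2$.

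By Corollary \ref{cor:good}(a), $D'|_{S'}$ is semiample, so $D'$ is semiample by Theorem \ref{thm:semiample}. Let $h\colon X'\to Z$ be the associated morphism with connected fibres onto a normal projective variety. Then $D'=h^*G$ for an effective ample $\Q$-divisor $G$; when $D'=0$, the variety $Z$ is a point. The set $Z^\circ:=Z\setminus\Supp G$ is affine, and $h^{-1}(Z^\circ)=X'\setminus S'$.

\medskip

\emph{Step 3.}
By normality of $X'$, the meromorphic functions on $X$ with poles in $\Supp D$ are the meromorphic functions on $X'$ with poles in $S'$. These form the coordinate ring of $Z^\circ$. This gives finite generation and $\dim Z=\kappa(X,D)$.

On a normal space, psh functions extend across analytic sets of codimension at least $2$ by \cite{GR56}. So a psh function on $X\setminus\Supp D$ extends to $h^{-1}(Z^\circ)$. It is constant on the compact connected fibres of $h$ by the maximum principle.
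\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
In Theorem \ref{thm:main2} the variety $Z$ is now a point, so every psh function on $X\setminus\Supp D$ is constant. A closed positive current in the class of $D$ has the form $T=[D]+dd^cu$ with $u\in L^1(X)$. Outside $\Supp D$ the function $u$ agrees almost everywhere with a psh function. Hence $u$ is constant almost everywhere, and $T=[D]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:projective}]
Let $f\colon Y\to X$ be a projective log resolution of $(X,\Delta)$ which factors through $\pi$. Write $K_Y+\Delta_Y\sim_\R f^*D+E$, where $(Y,\Delta_Y)$ is log smooth and log canonical, and $E\geq0$ is exceptional. Then $\kappa(Y,f^*D+E)=0$, so $f^*D+E$ is rigid by Theorem \ref{thm:main1}. Hence $f^*D$ is rigid, and so is $\pi^*D$, by \cite[Remark 3.1 and Corollary 4.2]{LX24}.
\end{proof}

The last proof uses Blanchard's families of tori \cite{Bla56}, in the spirit of Wilson's example of a canonical ring which is not finitely generated \cite{Wil81}.

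\begin{proof}[Proof of Theorem \ref{thm:main3}]
\emph{Step 1.}
Let $\mathcal L$ be a non-torsion line bundle of degree zero on an elliptic curve. Let $C_0$ and $C_\infty$ be the two disjoint sections of $R:=\mathbb P(\OO\oplus\mathcal L)$ given by the summands. They have the same Bott--Chern class. The normal bundle of $C_0$ is $\mathcal L^{\pm1}$, so $\kappa(R,C_0)=0$.

Choose a very ample divisor $H$ on $R$ such that $M:=2H+C_0-K_R$ is very ample, and a smooth curve $\Gamma\in|2M|$ transversal to $C_0$. Blow up the base points of a general pencil in $|H|$; they lie outside $\Gamma\cup C_0$. Then take the double cover defined by $M$ and branched along $\Gamma$. We obtain a smooth projective surface $Y$ with a morphism $\rho\colon Y\to R$.

Let $E\subseteq Y$ be the preimage of the exceptional divisor of the blowup. It is a disjoint union of $(-1)$-curves. The curve $P:=\rho^*C_0$ is smooth, connected and disjoint from $E$. The line bundle $V:=\OO_Y(\rho^*H-E)$ is generated by two sections $s_0$ and $s_1$ coming from the pencil. Since $K_Y\sim\rho^*(K_R+M)+E$, we have
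$$\omega_Y\otimes V^{-2}\simeq\OO_Y(P+3E),\qquad\kappa(Y,P+3E)=\kappa(R,C_0)=0.$$

\medskip

\emph{Step 2.}
For $(u,v)\in\C^2$ consider the holomorphic section
$$(us_0+vs_1,\ \bar us_1-\bar vs_0)$$
of $V\oplus V$. If $(u,v)\neq0$, it vanishes nowhere, because $|u|^2+|v|^2\neq0$. Hence the sections with $(u,v)\in\Z[i]^2$ form a lattice in every fibre. The quotient of $V\oplus V$ by this lattice is a compact complex fourfold $X$. It has a submersion $q\colon X\to Y$ with connected fibres and with relative tangent bundle $q^*(V\oplus V)$. Therefore
$$K_X\sim D:=q^*(P+3E)\quad\text{and}\quad\kappa(X,K_X)=0.$$
The support of $D$ is smooth. Its component $q^*P$ is not rigid, since $q^*\rho^*C_\infty$ is a different effective divisor in the same Bott--Chern class. For $n>4$, take the product with an abelian variety of dimension $n-4$.
\end{proof}

\begin{rem}
The surface $R$ also shows that log canonicity cannot be weakened in Theorem \ref{thm:main1} by allowing slightly larger coefficients. For every $\varepsilon>0$ we have $K_R+(1+\varepsilon)C_0+C_\infty\sim_\R\varepsilon C_0$. This divisor has Iitaka dimension zero and is not rigid.
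\end{rem}

\end{document}
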